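# Homomorphisms between Verma modules for affine Lie superalgebras of type A.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be the affine Kac–Moody superalgebra $\mathfrak{sl}(m|n)^{(1)}$. We determine when there is a nonzero homomorphism between two Verma modules, for all highest weights of non-critical level and every Borel subalgebra obtained by odd reflections. The answer consists of the rank inequalities of the Bruhat order, corrected by matching numbers of atypical roots. We also show that the space of homomorphisms has dimension at most $\binom{2r}{r}$, where $r$ is the degree of atypicality, and that this bound is sharp.

**Table of Contents.**

1. Introduction.
2. Plan of the proof. Localization and twisting.
3. Modules attached to diagrams.
4. Two extreme Borel subalgebras.
5. Proof of Theorem 1.1.
6. Proof of Theorem 1.2.
7. An example of small rank.

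## 1. Introduction.

The ground field is $\mathbb C$. For a semisimple Lie algebra, the maps between Verma modules are described by the theorems of Verma [V] and of Bernstein, Gelfand and Gelfand [BGG]. Such a map is unique up to a scalar. It exists exactly when the highest weights are joined by a chain of steps, each coming from a factor of the Šapovalov determinant. Kac and Kazhdan [KK] extended the existence criterion to symmetrizable Kac–Moody algebras. Each step gives a map, and the composite is nonzero because $U(\mathfrak n^-)$ is a domain.

This argument breaks down in the presence of isotropic roots. For finite dimensional contragredient superalgebras, Musson [M1] constructed Šapovalov elements $\theta_\gamma$ for isotropic $\gamma$ and showed that $\theta_\gamma^2$ kills the highest weight vector. He left open whether maps between Verma modules are still unique, see also [Sa]. The determinant formula survives for symmetrizable Kac–Moody superalgebras [K] and decides irreducibility [Go]. However, the Kac–Kazhdan chains now give only a necessary condition for a map to exist.

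Several partial results are known. Šapovalov elements for Kac–Moody superalgebras are studied in [M3]. Chen and Mazorchuk [ChM] compare maps for finite dimensional superalgebras of type I with those for the even part. Hirota [H] describes the maps between Verma modules with equal characters. In the affine case the closest work concerns $\mathfrak{sl}(2|1)^{(1)}$, where Bowcock and Taormina [BT] drew embedding diagrams. Semikhatov [Se] found two-dimensional spaces of singular vectors there, as Dörrzapf [Do] had for the $N=2$ superconformal algebra.

Here we prove an analog of the Kac–Kazhdan theorem for $\mathfrak{sl}(m|n)^{(1)}$, together with a sharp replacement for Verma's uniqueness theorem. We assume nothing about integrality, regularity or typicality.

### 1.1. Preliminaries.

Let $m,n\ge1$ and $m+n\ge3$. Let $\mathfrak g$ be the contragredient superalgebra of type $A(m-1,n-1)^{(1)}$. Its Cartan subalgebra $\mathfrak h$ is spanned by the diagonal matrices of $\mathfrak{gl}(m|n)$, the central element and the derivation. Homomorphisms may have either parity.

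Let $I=I_0\sqcup I_1$ consist of two copies of $\mathbb Z$, whose elements are called *even* and *odd slots*. Let $\tau$ be translation by $m$ on $I_0$ and by $n$ on $I_1$. We label the usual weights $\epsilon_i$ by $i\in I$, with $\epsilon_{\tau i}=\epsilon_i-\delta$ and $(\epsilon_i,\epsilon_i)=(-1)^k$ for $i\in I_k$. The real roots are the $\epsilon_i-\epsilon_j$ with $i,j$ in different $\tau$-orbits. We write $Q$ for the root lattice. The *charge* of $\beta\in Q$ is
$$\operatorname{chg}\beta=\sum_{i\in I_0/\tau}(\beta,\epsilon_i)=\sum_{j\in I_1/\tau}(\beta,\epsilon_j).$$

By a Borel subalgebra we mean one obtained from the standard one by odd reflections. These correspond to the $\tau$-invariant total orders on $I$ that are isomorphic to $\mathbb Z$ and extend the orders of $I_0$ and $I_1$. The root $\epsilon_i-\epsilon_j$ is positive when $i<j$. We normalize the Weyl vectors $\rho_{\mathfrak b}$ so that reflection in an odd simple root $\gamma$ adds $\gamma$.

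We write $M_{\mathfrak b}(\lambda)$ for the Verma module with highest weight $\lambda-\rho_{\mathfrak b}$. Its character does not depend on $\mathfrak b$. The module itself is unchanged by reflection in $\gamma$ if $(\lambda,\gamma)\ne0$. Set
$$\lambda_i=(\lambda,\epsilon_i),\qquad \kappa=(\lambda,\delta),\qquad\text{so that}\quad \lambda_{\tau i}=\lambda_i-\kappa .$$
We always assume that the level is non-critical, that is $\kappa\neq0$.

A nonzero map $M_{\mathfrak b}(\mu)\to M_{\mathfrak b}(\lambda)$ can exist only if
$$\lambda-\mu\in Q\quad\text{and}\quad(\lambda,\lambda)=(\mu,\mu).\tag{1.1}$$
So we fix $\kappa$ and the value of $(\lambda,\lambda)$. A weight is then the same thing as its sequence of coordinates.

We use the following consequence of the determinant formula [K], [Go]. It is obtained from the Jantzen filtration as in [KK].

**Linkage principle.** *If the simple quotient of $M_{\mathfrak b}(\mu)$ is a composition factor of $M_{\mathfrak b}(\lambda)$, then $\mu$ is obtained from $\lambda$ by steps of the following two kinds: $\nu\mapsto s_\alpha\nu$, with $\alpha$ a positive even real root and $(\nu,\alpha^\vee)\in\mathbb Z_{>0}$; or $\nu\mapsto\nu-\gamma$, with $\gamma$ a positive odd root and $(\nu,\gamma)=0$.*

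### 1.2. Main Results.

Fix $\mathfrak b$ and weights $\lambda,\mu$ satisfying (1.1). Let $[x\ge c]$ be $1$ if $x-c\in\mathbb Z_{\ge0}$, and $0$ otherwise. For $c\in\mathbb C$ and $p,q\in I\cup\{\pm\infty\}$ put
$$a_c(p)=\sum_{i\in I_0,\ i\le p}\big([\lambda_i\ge c]-[\mu_i\ge c]\big),\qquad b_c(q)=\sum_{j\in I_1,\ j\le q}\big([\mu_j\ge c]-[\lambda_j\ge c]\big).\tag{1.2}$$
These sums are finite because $\kappa\ne0$. Note that
$$\sum_{c\in\mathbb C/\kappa\mathbb Z}a_c(\infty)=\operatorname{chg}(\lambda-\mu)=-\sum_{c\in\mathbb C/\kappa\mathbb Z}b_c(\infty).\tag{1.3}$$

A *$\lambda$-pair of value $c$* consists of slots $i<j$ of different parity with $\lambda_i=\lambda_j=c$. It represents a positive odd root orthogonal to $\lambda$. It has *type 01* if $i$ is even, and *type 10* otherwise.

If $p\le q$, let $N^\lambda_c(p,q)$ be the largest number of disjoint $\lambda$-pairs of value $c$ and type 01 in the interval $(p,q]$. If $q\le p$, use pairs of type 10 in $(q,p]$ instead.

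**Theorem 1.1.** *Assume $\kappa\ne0$ and* (1.1). *Then $\operatorname{Hom}(M_{\mathfrak b}(\mu),M_{\mathfrak b}(\lambda))\neq0$ if and only if, for all $c$,*
$$a_c(p)+b_c(q)+\min\{N^\lambda_c(p,q),\,N^\mu_{c-1}(p,q)\}\ge0\qquad\text{whenever }p\le q,\tag{1.4}$$
$$a_c(p)+b_c(q)+\min\{N^\lambda_{c-1}(p,q),\,N^\mu_{c}(p,q)\}\ge0\qquad\text{whenever }q\le p.\tag{1.5}$$

Up to the symmetry $(c,p,q)\mapsto(c-\kappa,\tau p,\tau q)$ there are only finitely many conditions to check. For typical $\lambda$ the minima vanish, and we recover the Bruhat order.

The *degree of atypicality* of $\lambda$ is
$$r=\sum_{c\in\mathbb C/\kappa\mathbb Z}\ \min_{k=0,1}\#\{i\in I_k\mid\lambda_i=c\}.$$
Set $u_c=N^\mu_c(-\infty,\infty)$ and $v_c=N^\lambda_c(\infty,-\infty)$.

**Theorem 1.2.** *Under the same assumptions,*
$$\dim\operatorname{Hom}(M_{\mathfrak b}(\mu),M_{\mathfrak b}(\lambda))\le\prod_{c\in\mathbb C/\kappa\mathbb Z}\binom{u_c+v_c}{v_c+a_{c+1}(\infty)}.$$
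*In particular the dimension is at most $\binom{2r}{r}$. For every $r$ this value is attained for suitable $m,n,\mathfrak b,\lambda,\mu$.*

**Corollary 1.3.** *If a nonzero homomorphism exists, then $|\operatorname{chg}(\lambda-\mu)|\le r$.*

*Proof.* Take $p,q=\pm\infty$ in (1.4) and (1.5), and use (1.3). ∎

**Remarks 1.4.** (a) Since $\mathfrak{gl}(m|n)$ is a Levi subalgebra of $\mathfrak g$ up to a central summand, the criterion and the bounds apply to it as well.

(b) We do not treat the critical level or the other affine types, and we do not compute the exact dimension in every case.

## 2. Plan of the proof. Localization and twisting.

If $\lambda$ is orthogonal to an odd simple root, then $M_{\mathfrak b}(\lambda)$ is an extension of two modules induced from characters of $\mathfrak{gl}(1|1)$. To cut a Verma module along a root that is not simple, we twist until the root becomes simple, cut, and twist back. The pieces are only complexes. They become modules once certain small modules are ignored, and ignoring these does not change the maps into Verma modules.

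In Section 3 we show that Bruhat relations give maps between the pieces. In Section 4 we prove a converse for two extreme Borel subalgebras. The theorems then follow by combinatorial arguments. Related modules, attached to orthogonal sets of isotropic roots, are studied with twisting functors in [M2].

Let $\mathcal O$ be the category of weight modules with finite dimensional weight spaces whose character is a sum of simple characters, with multiplicities bounded by those of some finite direct sum of Verma modules. We may always assume that the weights lie in one coset of $Q$.

### 2.1. Small modules.

Let $U_0$ and $U_1$ be the enveloping algebras of the negative parts of the commuting subalgebras $\widehat{\mathfrak{sl}}_m$ and $\widehat{\mathfrak{sl}}_n$. They are domains of subexponential growth, so they are Ore domains. Let $K_0,K_1$ be their quotient division rings. With $E=\mathbb C\oplus\mathfrak g$, define exact functors
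$$F_kM=K_k\otimes_{U_k}(E\otimes M),\qquad FM=(K_0\otimes K_1)\otimes_{U_0\otimes U_1}(E\otimes M).$$

We call $M$ *small* if $F_0M=F_1M=0$. Let $\overline{\mathcal O}$ be the quotient of $\mathcal O$ by the Serre subcategory of small modules. The functors $F_0,F_1,F$ descend to $\overline{\mathcal O}$. A morphism $\phi$ is an *$F$-isomorphism* if $F\phi$ is bijective.

**Lemma 2.1.** *If $N$ is a Verma module, then $\operatorname{Hom}_{\mathcal O}(M,N)=\operatorname{Hom}_{\overline{\mathcal O}}(M,N)$.*

*Proof.* The module $N$ is free over $U_0\otimes U_1$, so it has no nonzero small submodule. We must show that a map $\phi:M'\to N$ extends uniquely to $M$ when $M/M'$ is small.

By localization $\phi$ extends uniquely to a $U_0\otimes U_1$-linear map $\tilde\phi$ from $M$ to $(K_0\otimes K_1)\otimes_{U_0\otimes U_1}N$. Its image lies in both $K_0\otimes_{U_0}N$ and $K_1\otimes_{U_1}N$. By freeness, these two spaces intersect in $N$.

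The map $u\otimes v\mapsto\tilde\phi(uv)-u\tilde\phi(v)$ from $\mathfrak g\otimes M$ to $N$ is $U_0$-linear. It factors through the torsion module $\mathfrak g\otimes(M/M')$, so it is zero. ∎

### 2.2. Twisting functors.

Let $S_k$ be the set of reflections that exchange two neighbouring slots of $I_k$, together with their $\tau$-translates. Thus $S_0$ is empty if $m=1$. The set $S=S_0\sqcup S_1$ generates the Weyl group $\mathcal W$. Fix $s\in S$, with root $\alpha$, $\mathfrak{sl}_2$-triple $e,h,f$ and Tits automorphism $\dot s$. Note that $\alpha$ is simple for some Borel subalgebra.

Let $\mathcal D$ be the full subcategory of the bounded derived category of weight modules whose objects have cohomology in $\mathcal O$. For a complex $C$ put
$$T_sC=\operatorname{Cone}(C\to C_f)^{\dot s}.$$
Here $C_f$ is the Ore localization, and the superscript denotes twisting by $\dot s$. We write $f^zC_f$ for Mathieu's twisted localization [Ma], in which the action is twisted by $u\mapsto f^{-z}uf^z$.

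The following properties are familiar in finite type [Ar], [AS], [CoM], and for Enright functors [IK], [GS]. We explain why they hold here.

**Lemma 2.2.**

(a) *The $T_s$ are autoequivalences of $\mathcal D$ and satisfy the braid relations. Each $T_s$ commutes with parabolic induction from a Levi subalgebra containing $e$ and $f$.*

(b) *If $\alpha$ is simple for $\mathfrak b$ and $(\lambda,\alpha^\vee)\notin\mathbb Z_{<0}$, then $T_sM_{\mathfrak b}(\lambda)\cong M_{\mathfrak b}(s\lambda)$.*

(c) *Suppose $h$ has eigenvalues in $x+\mathbb Z$ on $C$. Then $(T_sC)_f\cong f^xC_f$ naturally. If $x\in\mathbb Z$, this isomorphism comes from a natural map $T_sC\to C$. If $x\notin\mathbb Z$, then $T_s^2C\cong C$ naturally.*

*Proof.* (a) Localization commutes with parabolic induction. This gives the last assertion, and reduces (b) to $\mathfrak{sl}_2$.

Each $\alpha$-string of a module in $\mathcal O$ is an $\mathfrak{sl}_2$-module of finite length. Working string by string, $T_s$ takes the character of $M_{\mathfrak b}(\lambda)$ to that of $M_{\mathfrak b}(s\lambda)$. It takes a simple module either to a module or to a shift of itself. Hence $T_s$ preserves $\mathcal D$.

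The bimodule complex defining $T_s$ is its own transpose under the contragredient anti-automorphism. So the right adjoint of $T_s$ is $C\mapsto(T_sC^\vee)^\vee$. The unit and counit commute with restriction to $\mathfrak h+\mathfrak{sl}_2$. There they are isomorphisms, by the case of $\mathfrak{sl}_2$ in [AS].

For the braid relations, note that $\Gamma_f=\operatorname{Cone}(C\to C_f)[-1]$ is right adjoint to the inclusion of the complexes with $f$-torsion cohomology. Suppose $sts=tst$, and put $f'=[f_s,f_t]$. Up to a shift and a twist by $\dot s\dot t\dot s$, the functor $T_sT_tT_s$ is $\Gamma_{f_t}\Gamma_{f'}\Gamma_{f_s}$. Since $f'$ commutes with $f_s$ and $f_t$, each factor preserves the torsion conditions already imposed. So the composite is right adjoint to the inclusion of the complexes that are torsion for all three elements. This description is symmetric in $s$ and $t$. Commuting reflections are treated in the same way.

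(c) We can represent $C$ functorially by a complex of weight modules on which $e$ is locally nilpotent and $f$ is injective. To do so, take the $e$-nilpotent part of an injective resolution, and then use the two-term resolutions given by the surjections $U(\mathfrak g)\otimes_{U(\mathfrak h+\mathbb Ce)}M\to M$. So let $M$ be a module of this kind.

Let $\mathcal F_z(M)$ be the cokernel of the injective map
$$d-f\,dt:\ t^z\mathbb C[t^{\pm1}]\otimes M\longrightarrow t^z\mathbb C[t^{\pm1}]\,dt\otimes M,$$
with $u\in\mathfrak g$ acting as $\exp(t\operatorname{ad}f)u$. One may think of its elements as integrals $\int\phi(t)\exp(-tf)v\,dt$.

The rule $t^w\,dt\otimes v\mapsto\Gamma(w+1)f^{-w-1}v$ identifies $\mathcal F_z(M)$ with $f^{-z}M_f$ if $z\notin\mathbb Z$. For $z=0$ it identifies the image of the polynomial forms with $M_f/M$. Taking the residue of the integrand then gives an exact sequence
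$$0\to M_f/M\to\mathcal F_0(M)\to M\to0.\tag{2.1}$$

In $SL_2$ we have
$$\dot s\exp(-tf)=\exp(-t'f)\,\beta(t),\qquad t'=-1/t,\quad\beta(t)=(-t)^h\exp(-e/t).$$
The element $\beta(t)$ acts on $M$. The change of variable $t\mapsto t'$ and the gauge transformation $\beta(t)$ therefore give an isomorphism $\mathcal F_0(M)^{\dot s}\cong\mathcal F_{-x}(M)$.

By (2.1), $T_sM$ embeds in $\mathcal F_{-x}(M)$ with $f$-torsion cokernel $M^{\dot s}$. Localizing gives the first assertion. For $x\in\mathbb Z$, composing with the residue gives the map $T_sM\to M$.

If $x\notin\mathbb Z$, a module on which $e$ is locally nilpotent is the $e$-nilpotent part of its localization, since it has no finite dimensional $\mathfrak{sl}_2$-subquotients. As $(T_s^2M)_f\cong f^{-x}f^xM_f=M_f$, we obtain $T_s^2M\cong M$. ∎

**Corollary 2.3.** *Let $s\in S_k$. There are natural $U_{1-k}$-linear isomorphisms $F_kH^i(T_sC)\cong F_kH^i(C)$, and hence $FH^i(T_sC)\cong FH^i(C)$. The complex $T_sC$ has small cohomology if and only if $C$ does.*

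*Proof.* Twisted localization commutes with tensoring by $E$. Conjugation by $f^x$ induces an automorphism of $K_k$ and fixes $U_{1-k}$. So the isomorphisms follow from Lemma 2.2(c).

Since $e,h,f$ commute with $U_{1-k}$, we have $F_{1-k}H^\bullet(T_sC)=0$ exactly when $f$ is bijective on $F_{1-k}H^\bullet(C)$. A weight module for $\mathfrak{sl}_2$ with $f$ bijective and $e$ locally nilpotent is zero. Indeed, if $v\neq0$ is a weight vector with $ev=0$, then no power of $e$ kills $f^{-j}v$ for large $j$. ∎

## 3. Modules attached to diagrams.

### 3.1. Diagrams.

A *level* is a complex number $c$ or a symbol $c^+$, which should be thought of as $c+\frac12$. Two levels are *linked* if the underlying numbers differ by an integer. Linked levels are ordered by
$$\cdots<c<c^+<c+1<\cdots.$$
We let $[x\ge z]$ be $1$ if $x$ is linked to $z$ and $x\ge z$, and $0$ otherwise.

A *level function* $x$ assigns a level $x_i$ to each slot, with $x_{\tau i}=x_i-\kappa$. Suppose $x_i$ and $y_i$ are linked for all $i$. Define $a_z,b_z$ for every level $z$ by (1.2), with $x,y$ in place of $\lambda,\mu$. We write $y\le x$ if
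$$a_z(p)\ge0,\qquad b_z(q)\ge0,\qquad a_z(\infty)=b_z(\infty)=0\qquad\text{for all }z,p,q.$$
This order does not depend on a Borel subalgebra. Exchanging two linked levels lowers $x$ if the larger one moves to the right in $I_0$, or to the left in $I_1$.

A *diagram* is a level function $x$ that takes each value $c^+$ equally often on $I_0$ and $I_1$, together with a *shuffle* for each $c\in\mathbb C$. A shuffle is a total order on $x^{-1}(c)$ extending the orders of $I_0$ and $I_1$. The shuffles must be compatible with $\tau$, and all changes to diagrams are made $\tau$-periodically. A weight and a Borel subalgebra determine a diagram.

**Proposition 3.1.** *There are objects $M(x)\in\overline{\mathcal O}$, indexed by diagrams, with the following properties.*

(a) *If $x$ is the diagram of $(\lambda,\mathfrak b)$, then $M(x)\cong M_{\mathfrak b}(\lambda)$.*

(b) *If $\phi$ is a nonzero morphism into $M(x)$, then $F\phi\ne0$.*

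(c) *Suppose $i$ immediately precedes $j$ in the shuffle of $c$, and that $i,j$ have different parity. Let $x^+$ and $x^-$ be obtained by changing their levels to $c^+$ and $(c-1)^+$ respectively. If $i$ is even, there is an exact sequence*
$$0\to M(x^-)\to M(x)\to M(x^+)\to0 .$$
*If $i$ is odd, the same holds with $x^+$ and $x^-$ interchanged.*

(d) *If $y\le x$, there is a nonzero morphism $M(y)\to M(x)$. If corresponding shuffles of $x$ and $y$ have the same sequence of parities, it can be chosen to be an $F$-isomorphism.*

(e) *Suppose three consecutive slots of a shuffle have parities $0,1,0$. Then the map from $M(x)$ to the direct sum of the two quotients given by* (c) *is an $F$-isomorphism. So is the map to $M(x)$ from the direct sum of the two subobjects.*

*Proof.* Interchanging $I_0$ with $I_1$ and negating the bilinear form preserves the statement and replaces $\kappa$ by $-\kappa$. So we may assume that there is a $\mathbb Q$-linear map $\varphi:\mathbb C\to\mathbb Q$ with $\varphi(1)=1$ and $\varphi(\kappa)>0$. The proof takes seven steps.

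*Step 1. Letters and words.*

Attach to $x$ a letter $V_c$ for each even slot of level $c$, and a letter $W_c$ for each odd slot of level $c$. The $k$th even and the $k$th odd slot of level $c^+$ share one letter $L_c$, of level $c^+$. Letters of equal level are ranked by the shuffle, or by $k$.

By perturbing the numbers $\varphi(c)$ and $\varphi(c)+\frac12$, give the letters distinct real *heights* such that:

- $\tau$ lowers heights by $\varphi(\kappa)$;
- of two linked levels, the larger has the higher letters;
- the letters of one level have consecutive heights, decreasing with their rank.

A *placement* is a pair of $\tau$-equivariant bijections, from the letters $V,L$ to $I_0$ and from the letters $W,L$ to $I_1$. The diagram gives a placement $\pi_x$. We only use placements in $\mathcal W\pi_x$.

A *word* is a $\tau$-periodic arrangement of all the letters in a row, with $\tau$ shifting to the right, in which letters of equal level appear in order of decreasing height. A word $w$ determines a unique order-preserving placement $\pi_w$. Let $w_0$ be the word in which all heights decrease.

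Replacing each $L_c$ in $w$ by $V_cW_c$ gives a weight and a Borel subalgebra. Let $\Delta(w)$ be the quotient of the corresponding Verma module by the submodule generated by the vectors $e_{-\gamma}v$. Here $v$ is the highest weight vector, and $\gamma$ runs over the odd simple roots coming from the letters $L$.

The module $\Delta(w)$ is parabolically induced from a character, so it is free over $U_0\otimes U_1$. An odd reflection shows that we could equally have replaced $L_c$ by $W_{c+1}V_{c+1}$. We use the same notation for any periodic string of letters, displaying only the part that varies. From $\mathfrak{gl}(1|1)$ we get exact sequences
$$\begin{aligned}&0\to\Delta(L_{c-1})\to\Delta(V_cW_c)\to\Delta(L_c)\to0,\\ &0\to\Delta(L_c)\to\Delta(W_cV_c)\to\Delta(L_{c-1})\to0.\end{aligned}\tag{3.1}$$

*Step 2. Transport.*

For $\alpha=\epsilon_i-\epsilon_j$ with $i,j\in I_k$, let $\langle\pi,\alpha^\vee\rangle$ be $(-1)^k$ times the height at $i$ minus the height at $j$. To the move $\pi\mapsto s\pi$ attach $T_s$ if $\langle\pi,\alpha_s^\vee\rangle>0$, and $T_s^{-1}$ otherwise. Composing along a path from $\pi$ to $\pi'$ gives a functor $T(\pi',\pi)$.

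This functor does not depend on the path. Along $ss$ the two signs are opposite. Along the two sides of a relation $sts=tst$ we get equal braids, because the three letters are totally ordered by height. (These are Mikado braids in the sense of [DG].) By Lemma 2.2(c), the sign is immaterial when the two exchanged letters are not linked.

*Step 3. Changing the word.*

We claim that $T(\pi_{w'},\pi_w)\Delta(w)\cong\Delta(w')$. Any two words are joined by exchanges of adjacent letters $P,Q$ of different levels. Suppose $P$ is the higher. Let $s\in S_0$ and $t\in S_1$ exchange their even and their odd slots. We must show that
$$T_s\Delta(PQ)\cong T_t\Delta(QP),\tag{3.2}$$
where a functor is omitted unless both letters have a slot of that parity.

If neither letter is an $L$, this is Lemma 2.2(b), or an odd reflection in a root not orthogonal to the weight.

In general, (3.1) presents $P=L_c$ as the cokernel of $W_{c+2}V_{c+2}\to W_{c+1}V_{c+1}$, and $Q=L_d$ as the cokernel of $V_{d-1}W_{d-1}\to V_dW_d$. Every letter now standing for $P$ has a level that is larger than, or not linked to, that of every letter standing for $Q$. So (3.2) holds for each term of the presentations, by the first case.

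The maps in the presentations span their Hom spaces, since the highest weights differ by a simple root. They therefore correspond up to scalars under the equivalences. Taking cokernels gives (3.2), since $f_s$ and $f_t$ act injectively on all the modules involved.

We can now define, using any word $w$,
$$\mathbf M(\pi)=T(\pi,\pi_w)\Delta(w),\qquad M(x)=H^0\mathbf M(\pi_x).$$
Taking for $w$ the order given by $\mathfrak b$ proves (a).

*Step 4. Permuting letters $L$ of equal level.*

Let $u$ permute letters $L$ of equal level, separately on the even and odd sides. We claim that $\mathbf M(\pi_xu)$ and $\mathbf M(\pi_x)$ have isomorphic cohomology in $\overline{\mathcal O}$.

Consider first the $\mathfrak{gl}(2|2)$-module $N=\Delta(L_cL_c)$, with even reflections $s,t$. For the $\mathfrak{sl}_2$ belonging to $s$, the characters of $N$ and $T_sN$ are sums of Verma characters with highest weights $0,-1,-2$. The kernel and cokernel of $T_sN\to N$ are $f_s$-torsion, so this $\mathfrak{sl}_2$ acts trivially on them. The odd root vectors have $h_s$-weight $\pm1$, so they act by zero. Hence so does $f_t$. The same argument applies with $s$ and $t$ interchanged.

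By parabolic induction, $T_s\Delta(w_0)\to\Delta(w_0)$ has small kernel and cokernel whenever $s\in S$ exchanges two letters $L$ of equal level.

A shortest path from $\pi_{w_0}$ to $\pi_x$ never exchanges letters of equal level. So the same sequence of reflections leads from $\pi_{w_0}u$ to $\pi_xu$ with the same signs. Also $T(\pi_{w_0}u,\pi_{w_0})$ is a product of functors $T_s^{\pm1}$ of the kind just considered. The claim follows from Corollary 2.3.

*Step 5. Proof of (b).*

There is a word $w$ whose placement agrees with $\pi_x$ on $I_0$. To find one, list the letters $V,L$ in the order of their even slots. Then insert each $W_c$ beside a letter $V_c$ as its shuffle requires, or anywhere if there is no $V_c$.

The functor $T(\pi_x,\pi_w)$ involves only $S_1$. By Corollary 2.3, $F_1H^i\mathbf M(\pi_x)$ vanishes for $i\ne0$, and $F_1M(x)\cong F_1\Delta(w)$ is torsion free over $U_0$. The same holds with $0$ and $1$ interchanged.

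Thus $H^i\mathbf M(\pi_x)$ is small for $i\neq0$. If $\phi$ maps into $M(x)$ and $F\phi=0$, then $F_0\phi=F_1\phi=0$, so $\phi=0$ in $\overline{\mathcal O}$.

*Step 6. Proof of (c) and (e).*

The letters at $i$ and $j$ are adjacent in $w_0$. Apply $T(\pi_x,\pi_{w_0})$, computed along a shortest path, to the appropriate sequence (3.1).

Rank a new letter $L_c$ last in its level, and a new letter $L_{c-1}$ first. Then the outer terms of (3.1) come from words for $x^\pm$. The path exchanges no two letters of level $c$, so each exchange of linked letters has the same sign for $x$, $x^+$ and $x^-$. The final placements differ from $\pi_{x^\pm}$ only as in Step 4. By Step 5, the resulting triangle gives a short exact sequence in $\overline{\mathcal O}$. This proves (c).

For (e), let $N$ be the $\mathfrak{gl}(2|1)$-module $\Delta(V_cW_cV_c)$. It has a basis of alternating products of the two odd simple root vectors $f_1,f_2$, applied to $v$. The submodules $N_1,N_2$ in (3.1) are spanned by the products ending in $f_1$ and $f_2$ respectively. So both maps in
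$$N_1\oplus N_2\to N\to N/N_1\oplus N/N_2$$
are injective with one-dimensional cokernel. They become $F$-isomorphisms after parabolic induction, and remain so after transport.

*Step 7. Proof of (d).*

We first show the following. If a positive even root $\alpha$ joins linked letters of $\pi$ and $\langle\pi,\alpha^\vee\rangle>0$, then there is a morphism
$$\mathbf M(s_\alpha\pi)\to\mathbf M(\pi)\tag{3.3}$$
that is an $F$-isomorphism on cohomology.

If $s_\alpha\in S$, use Lemma 2.2(c). Otherwise choose $s\in S$ with $(\alpha,\alpha_s^\vee)>0$. By induction on the height of the root, there is such a morphism $\mathbf M(ss_\alpha\pi)\to\mathbf M(s\pi)$. Write
$$\mathbf M(\pi)=T_s^{\varepsilon}\mathbf M(s\pi),\qquad \mathbf M(s_\alpha\pi)=T_s^{\varepsilon'}\mathbf M(ss_\alpha\pi).$$
Since $\langle s_\alpha\pi,\alpha_s^\vee\rangle<\langle\pi,\alpha_s^\vee\rangle$, we have $\varepsilon'\ge\varepsilon$. Lemma 2.2(c) gives a natural map $T_s\to T_s^{-1}$ that is an $F$-isomorphism on cohomology. Composing gives (3.3).

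Now let $y\le x$, with equal parity sequences. Then $x$ and $y$ have the same ranked letters. The inequalities defining $y\le x$ persist when levels are refined to heights. To see this, consider a cut passing below the $k$th even letter of level $z$. Since letters of one level are placed in order, the number of even slots up to $p$ carrying linked letters above the cut is $\min(n_{>z}+k,\,n_{\ge z})$. Here $n_{>z}$ and $n_{\ge z}$ are the corresponding counts for levels, and all counts start from a fixed slot far to the left. This expression is monotone in both counts. Odd slots are treated in the same way.

The slots of one parity in a class of linked levels form a finite set if $\kappa\notin\mathbb Q$, and a periodic set otherwise. Because $a_z(\infty)=b_z(\infty)=0$, the placements $\pi_x,\pi_y$ differ on this set by an element of a finite or affine symmetric group. In these groups $\sigma\le\sigma'$ in the Bruhat order if and only if
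$$\#\{i\le p\mid\sigma(i)\ge l\}\le\#\{i\le p\mid\sigma'(i)\ge l\}\quad\text{for all }p,l,$$
see [BB], Theorems 2.1.5 and 8.3.7. So $\pi_y$ is reached from $\pi_x$ by reflections as in (3.3). This gives the required $F$-isomorphism.

It remains to change the shuffles while keeping the levels. Let $y,y'$ differ in this way, with decreasing words $w_0,w_0'$. The modules $\Delta(w_0)$ and $\Delta(w_0')$ have the same character. Hence a nonzero vector of $\Delta(w_0')$ with the highest weight of $\Delta(w_0)$ satisfies the defining relations of $\Delta(w_0)$. The resulting map is not killed by $F$, since its target is free. The transport functors for $y$ and $y'$ coincide, so we obtain a map $M(y)\to M(y')$ that is not killed by $F$. ∎

### 3.2. Systems of pairs.

A *system* for $(\lambda,\mathfrak b)$ is a $\tau$-invariant set $Y$ of disjoint $\lambda$-pairs. It determines two level functions. They agree with $\lambda$ outside $Y$, and on a pair of value $c$ they are as follows.

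| | type 01 | type 10 |
|---|---|---|
| $\lambda^Y$ | $c^+$ | $(c-1)^+$ |
| $\lambda_Y$ | $(c-1)^+$ | $c^+$ |

**Lemma 3.2.** *There are diagrams $y\le\lambda^Y$ and $x\ge\lambda_Y$, with shuffles induced by $\mathfrak b$, such that $M(y)$ is a quotient and $M(x)$ is a subobject of $M_{\mathfrak b}(\lambda)$ in $\overline{\mathcal O}$.*

*Proof.* Take a shortest pair of value $c$, measuring length in the shuffle of $c$. Suppose a slot $k$ of this shuffle lies strictly inside it. Interchange the roles of $k$ and of the end of the pair that has the same parity as $k$.

If $k$ belonged to another pair, the other end of that pair lies outside the chosen one, by minimality. So both pairs keep their types.

If the chosen pair has type 01, then in $\lambda^Y$ the level $c^+$ has moved right in $I_0$ or left in $I_1$. If it has type 10, the level $(c-1)^+$ has moved left in $I_0$ or right in $I_1$. In each case $\lambda^Y$ is lowered or unchanged. Likewise $\lambda_Y$ is raised or unchanged.

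Repeating this, we reach a pair that is consecutive in its shuffle. Pass to the quotient, or the subobject, in Proposition 3.1(c), and continue with the remaining pairs. ∎

## 4. Two extreme Borel subalgebras.

Given $\mathfrak b$ and $k\in\mathbb Z$, define $\mathfrak b_k$ by declaring that $i\in I_0$ precedes $j\in I_1$ when $i<\tau^kj$ for $\mathfrak b$. A root $\beta$ is positive for $\mathfrak b_k$ exactly when $\beta+k(\operatorname{chg}\beta)\delta$ is positive for $\mathfrak b$.

Only finitely many odd roots are orthogonal to $\lambda$. So for large $k$, all $\lambda$-pairs have type 01 for $\mathfrak b_k$ and type 10 for $\mathfrak b_{-k}$. The modules
$$M^+(\lambda)=M_{\mathfrak b_k}(\lambda),\qquad M^-(\lambda)=M_{\mathfrak b_{-k}}(\lambda)\qquad(k\gg0)$$
depend on neither $k$ nor $\mathfrak b$.

**Lemma 4.1.** *If $\operatorname{Hom}(M^-(\mu),M^+(\lambda))\ne0$, then $\mu\le\lambda$ and this space is one-dimensional.*

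*Proof.* Since characters do not depend on the Borel subalgebra, the linkage principle applies to $\mathfrak b_{-k}$ for all large $k$. Each of its steps, along a positive root $\epsilon_i-\epsilon_j$, adds to the function $t\mapsto a_c(t)+b_c(t)$ a sum of indicator functions of translates of $[i,j)$. So this function, computed in the order $\mathfrak b_{-k}$, is nonnegative and vanishes at $\infty$.

Let $k\to\infty$ with $t$ a fixed even slot, and then with $t$ a fixed odd slot. We obtain
$$a_c(p)+b_c(\infty)\ge0,\qquad b_c(q)\ge0,\qquad a_c(\infty)+b_c(\infty)=0.\tag{4.1}$$

Next let $\mathfrak a$ be the sum of the root spaces that are positive for $\mathfrak b_{-k}$ and negative for $\mathfrak b_k$. This is a finite dimensional odd abelian subalgebra, and $M^+(\lambda)$ is free over $\Lambda(\mathfrak a)$. The image of the highest weight vector of $M_{\mathfrak b_{-k}}(\mu)$ is killed by $\mathfrak a$. So it has the form $\omega u$ with $\omega\in\Lambda^{\rm top}(\mathfrak a)$.

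Since $\omega$ has weight $\rho_{\mathfrak b_k}-\rho_{\mathfrak b_{-k}}$, the vector $u$ has weight $\mu-\rho_{\mathfrak b_k}$. Thus $\lambda-\mu$ is a sum of positive roots of $\mathfrak b_k$ for all large $k$, which forces $\operatorname{chg}(\lambda-\mu)\ge0$. By (1.3) and (4.1), every $b_c(\infty)$ is zero. Hence $\mu\le\lambda$.

For the dimension, we may assume that $\varphi$ exists as in Section 3. Indeed the argument below uses only the implication just proved, so if $\kappa$ is a negative rational number we simply interchange the roles of $S_0$ and $S_1$ and sort in increasing order.

For an $f$-torsion free module $M$, let $C_sM$ be the $e$-nilpotent part of $(T_sM)_f$, and let $D_sM$ be the image of $T_sM$ in $(T_sM)_f$. Both functors are faithful by Lemma 2.2(c). Choose $\mathfrak b$ so that $\alpha_s$ is simple. It is then simple for all $\mathfrak b_k$. By the case of $\mathfrak{sl}_2$, both functors send $M^\pm(\nu)$ to $M^\pm(s\nu)$, with two exceptions. The functor $C_s$ fixes $M^\pm(\nu)$ if $(\nu,\alpha_s^\vee)\in\mathbb Z_{>0}$, and $D_s$ fixes it if $(\nu,\alpha_s^\vee)\in\mathbb Z_{<0}$.

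Apply functors $C_s$ with $s\in S_0$ to both modules until $\varphi(\mu_i)$ is weakly decreasing on $I_0$. Then apply functors $D_s$ with $s\in S_1$ until $\varphi(\lambda_j)$ is weakly decreasing on $I_1$. The original Hom space embeds in the new one, so the new weights still satisfy $\mu\le\lambda$.

Now the even slots with $[\mu_i\ge c]=1$ form an initial segment of their class of linked slots. So do the odd slots with $[\lambda_j\ge c]=1$. Hence $\mu\le\lambda$ forces $\mu=\lambda$. Finally $\operatorname{Hom}(M^-(\lambda),M^+(\lambda))$ has dimension at most one, since the two modules have the same character. ∎

## 5. Proof of Theorem 1.1.

### 5.1. Necessity.

Apply Proposition 3.1(c) repeatedly to $M_{\mathfrak b}(\mu)$, always to consecutive slots of type 01, until none remain. Since $x^+$ and $x^-$ have the same shuffles, we can use the same slots in both pieces at each stage. The pairs used form a system $Y$ of type 01.

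We obtain a finite filtration of $M_{\mathfrak b}(\mu)$ in $\overline{\mathcal O}$ with factors $M(y_R)$, indexed by the $\tau$-invariant subsets $R\subseteq Y$. In $y_R$, a pair of value $c$ has level $c^+$ if it lies in $R$, and level $(c-1)^+$ otherwise. In every shuffle of $y_R$ the odd slots come first.

Treat $M_{\mathfrak b}(\lambda)$ in the same way, using pairs of type 10. This gives a system $X$ and factors $M(x_{R'})$ for $R'\subseteq X$, where again $R'$ is the set of pairs of level $c^+$. In every shuffle of $x_{R'}$ the even slots come first.

Let $\tilde\mu$ and $\tilde\lambda$ be the weights obtained from $y_R$ and $x_{R'}$ by replacing every level $c^+$ by $c+1$. Equivalently, add $1$ to $\mu$ on the slots of $R$, and to $\lambda$ on the slots of $R'$.

**Lemma 5.1.** *The space $\operatorname{Hom}_{\overline{\mathcal O}}(M(y_R),M(x_{R'}))$ has dimension at most one. It is zero unless $\tilde\mu\le\tilde\lambda$.*

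*Proof.* Pair the even with the odd slots of each level $c^+$ in $y_R$. For large $k$ this is a system $Z$ of type 10 for $(\tilde\mu,\mathfrak b_{-k})$, and $\tilde\mu^Z$ is the level function of $y_R$. By Lemma 3.2, $M^-(\tilde\mu)$ has a quotient $M(y)$ with $y\le y_R$ and with odd slots first in each shuffle. Proposition 3.1(d) then gives a map $M^-(\tilde\mu)\to M(y_R)$ that becomes surjective under $F$.

In the same way we get a map $M(x_{R'})\to M^+(\tilde\lambda)$ that becomes injective under $F$. By Proposition 3.1(b) and Lemma 2.1, composing with these maps embeds our space in $\operatorname{Hom}(M^-(\tilde\mu),M^+(\tilde\lambda))$. Now apply Lemma 4.1. ∎

Suppose $\operatorname{Hom}(M_{\mathfrak b}(\mu),M_{\mathfrak b}(\lambda))\neq0$. Then some space in Lemma 5.1 is nonzero, so $\tilde\mu\le\tilde\lambda$ for some $R,R'$.

Fix $c$. Let $R_k(t)$ be the number of slots of parity $k$, up to $t$, that lie in pairs of value $c-1$ in $R$. Define $R_k'(t)$ similarly. The relation $\tilde\mu\le\tilde\lambda$ gives
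$$a_c(p)+R_0'(p)-R_0(p)\ge0,\qquad b_c(q)+R_1(q)-R_1'(q)\ge0,\tag{5.1}$$
with equality at $\infty$. Adding these,
$$a_c(p)+b_c(q)+\big(R_1(q)-R_0(p)\big)+\big(R_0'(p)-R_1'(q)\big)\ge0 .$$

If $p\le q$, the first bracket is at most $N^\mu_{c-1}(p,q)$ and the second is at most $0$. If $q\le p$, the first is at most $0$ and the second is at most $N^\lambda_{c-1}(p,q)$. This proves the parts of (1.4) and (1.5) that involve the value $c-1$.

Now interchange $I_0$ with $I_1$ and negate the form. This negates all coordinates, interchanges $a_c$ with $b_{1-c}$, and interchanges the two types of pairs. What we have just proved becomes the remaining parts of (1.4) and (1.5). ∎

### 5.2. Sufficiency.

**Lemma 5.2.** *If* (1.1), (1.4) *and* (1.5) *hold, there are systems $X$ for $\lambda$ and $Y$ for $\mu$ such that $\mu^Y\le\lambda_X$.*

*Proof.* Taking $p=q=\infty$ and using (1.3) shows that $a_c(\infty)+b_c(\infty)=0$ for all $c$. We construct the pairs of value $c$ for one $c$ in each class modulo $\kappa\mathbb Z$, and translate them by $\tau$.

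An *occurrence* in $\lambda$ is a slot with $\lambda_i=c$. Let $V^\lambda(t)$ and $W^\lambda(t)$ count the even and odd occurrences up to $t$, and write $V^\lambda(p,t]$ for the count in an interval. Use the same notation for $\mu$, and set
$$V=V^\lambda+V^\mu,\quad W=W^\lambda+W^\mu,\quad g^\lambda=V^\lambda-W^\lambda,\quad g^\mu=V^\mu-W^\mu,$$
$$A=a_c-V^\lambda=a_{c+1}-V^\mu,\qquad B=b_c+W^\lambda=b_{c+1}+W^\mu .$$

*Step 1. An inequality.*

Write $z_+=\max(z,0)$. We claim that, for $g=g^\lambda$ and for $g=g^\mu$,
$$A(p)+B(q)+\big(V(p)-V(t)\big)_++\big(W(t)-W(q)\big)_++g(t)\ge0\quad\text{for all }p,q,t.\tag{5.2}$$

As a function of $t$, the left side is weakly decreasing for $t\le\min(p,q)$ and weakly increasing for $t\ge\max(p,q)$. So we may assume that $t$ lies between $p$ and $q$.

If $p\le t\le q$, the left sides for $g^\lambda$ and $g^\mu$ are
$$a_c(p)+b_c(q)+V^\lambda(p,t]+W^\lambda(t,q],\qquad a_{c+1}(p)+b_{c+1}(q)+V^\mu(p,t]+W^\mu(t,q].$$
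A pair of type 01 in $(p,q]$ has its even slot in $(p,t]$ or its odd slot in $(t,q]$. So both expressions are nonnegative by (1.4).

If $q\le t\le p$, they are
$$a_c(p)+b_c(q)+W^\mu(q,t]+V^\mu(t,p],\qquad a_{c+1}(p)+b_{c+1}(q)+W^\lambda(q,t]+V^\lambda(t,p].$$
These are nonnegative by (1.5).

*Step 2. Opening and closing occurrences.*

Define
$$G_0(t)=\max_p\big(-A(p)-(V(p)-V(t))_+\big),\qquad G_1(t)=\min_q\big(B(q)+(W(t)-W(q))_+\big).$$
Then $G_0\ge-A$ and $G_1\le B$. By (5.2), $G_0-G_1\le\min(g^\lambda,g^\mu)$.

For $t\ll0$ these inequalities force $G_0=G_1=0$. For $t\gg0$ they are all equalities, because there $-A-B=g^\lambda=g^\mu$.

The increments of $G_0$ lie between $0$ and those of $V$. The increments of $G_1$ lie between $0$ and those of $W$. We can therefore label each occurrence *opening* or *closing* so that $G_0$ counts the even closing occurrences and $G_1$ counts the odd opening ones.

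Divide the occurrences into two families.

| | opening | closing |
|---|---|---|
| first family | even in $\mu$, odd in $\lambda$ | odd in $\mu$, even in $\lambda$ |
| second family | odd in $\mu$, even in $\lambda$ | even in $\mu$, odd in $\lambda$ |

Up to $t$, the excess of openings over closings is $g^\mu-G_0+G_1$ in the first family and $g^\lambda-G_0+G_1$ in the second. Both are nonnegative and vanish at $\infty$. So within each family we can match the closings bijectively with openings at the same or earlier slots.

Let $Y$ consist of the matches inside $\mu$, and $X$ of the matches inside $\lambda$. Those from the first family have level $c^+$ in $\mu^Y$ and $\lambda_X$. Those from the second have level $(c-1)^+$. Every other match joins an occurrence in $\lambda$ to one of the same parity in $\mu$.

*Step 3. Comparison of the level functions.*

Let $O_k^\lambda(t)$ and $C_k^\lambda(t)$ count the opening and closing occurrences of parity $k$ in $\lambda$ up to $t$, and similarly for $\mu$. The inequalities $G_0\ge-A$ and $G_1\le B$ can be rewritten as
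$$a_{c+1}\ge O_0^\mu-C_0^\lambda,\qquad b_{c+1}\ge O_1^\lambda-C_1^\mu,\qquad a_c\ge O_0^\lambda-C_0^\mu,\qquad b_c\ge O_1^\mu-C_1^\lambda,$$
with equality at $\infty$.

A match between $\lambda$ and $\mu$ contributes a nonnegative amount to each right side, and contributes zero at $\infty$. So we may discard these matches. The first two inequalities then become the conditions for $\mu^Y\le\lambda_X$ at the level $c^+$. The last two become the conditions at the level $c$. ∎

To finish the proof of Theorem 1.1, take $X,Y$ as in Lemma 5.2. Lemma 3.2 gives diagrams with $y\le\mu^Y\le\lambda_X\le x$. By Proposition 3.1(d), there is a nonzero composite
$$M_{\mathfrak b}(\mu)\twoheadrightarrow M(y)\longrightarrow M(x)\hookrightarrow M_{\mathfrak b}(\lambda)$$
in $\overline{\mathcal O}$. By Lemma 2.1, it comes from a nonzero homomorphism of $\mathfrak g$-modules. ∎

## 6. Proof of Theorem 1.2.

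By Lemmas 2.1 and 5.1, the dimension is at most the number of choices of $(R,R')$ with $\tilde\mu\le\tilde\lambda$. The systems $Y$ and $X$ of Section 5.1 contain at most $u_c$ and $v_c$ pairs of value $c$. By the equality in (5.1), $R$ contains exactly $a_{c+1}(\infty)$ more pairs of value $c$ than $R'$ does. So the number of choices at the value $c$ is at most
$$\sum_k\binom{u_c}{k+a_{c+1}(\infty)}\binom{v_c}{k}=\binom{u_c+v_c}{v_c+a_{c+1}(\infty)}.$$
This proves the first bound.

If the Hom space is nonzero, then $g^\lambda(\infty)=g^\mu(\infty)$ for every $c$, as in Lemma 5.2. Hence $\mu$ also has degree of atypicality $r$. Thus $\sum u_c\le r$ and $\sum v_c\le r$, and the product is at most $\binom{2r}{r}$.

For $r=0$ the identity map attains this bound. For $r\ge1$, take $m=2r+2$, $n=2r$ and $\kappa$ irrational. Let one period of $\mathfrak b$ consist of two halves, each with parity sequence $(01)^r0$. On the first half let $\lambda$ be $2$ at the even slots and $-2$ at the odd slots. On the second half let $\lambda$ be $0$. Obtain $\mu$ by interchanging the two halves. Then $\lambda$ has degree of atypicality $r$.

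Applying Proposition 3.1(e) $r$ times to the slots of value $0$ gives $F$-isomorphisms
$$M_{\mathfrak b}(\mu)\to\bigoplus_{\sigma\in\{\pm\}^r}M(y_\sigma),\qquad\bigoplus_{\sigma\in\{\pm\}^r}M(x_\sigma)\to M_{\mathfrak b}(\lambda).$$
Here $\sigma$ records whether each step produced the level $0^+$ or $(-1)^+$.

Suppose $\sigma$ and $\sigma'$ contain the same number of plus signs. Within a period, $y_\sigma$ and $x_{\sigma'}$ then have the same levels up to order. On $I_0$, the largest levels fill the first half of $x_{\sigma'}$ and the second half of $y_\sigma$. On $I_1$, the smallest levels do so. Hence $y_\sigma\le x_{\sigma'}$, and Proposition 3.1(d) gives an $F$-isomorphism $M(y_\sigma)\to M(x_{\sigma'})$.

The resulting maps $M_{\mathfrak b}(\mu)\to M_{\mathfrak b}(\lambda)$ are linearly independent, since after applying $F$ they occupy different matrix entries. Their number is $\sum_k\binom rk^2=\binom{2r}r$. ∎

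## 7. An example of small rank.

Let $\mathfrak g=\mathfrak{sl}(2|1)^{(1)}$, and let one period of $\mathfrak b$ consist of slots $1,2,3$ of parities $0,1,0$. Then $r\le1$, so every Hom space between non-critical Verma modules has dimension at most two.

Take $\kappa=1$ and $(\lambda_1,\lambda_2,\lambda_3)=(0,0,0)$. Let $\beta=\epsilon_1-\epsilon_3+\delta$ and $\mu=s_\beta\lambda=\lambda-\beta$, which has coordinates $(-1,0,1)$. In both weights the slots of value $0$ have parities $0,1,0$. Proposition 3.1(e) gives two subobjects $M(x)$ of $M_{\mathfrak b}(\lambda)$ and two quotients $M(y)$ of $M_{\mathfrak b}(\mu)$, with the following levels on the slots $1,2,3$.

| $x$ | $y$ |
|---|---|
| $(0,\ 0^+,\ 0^+)$ | $((-1)^+,\ 0^+,\ 1)$ |
| $((-1)^+,\ (-1)^+,\ 0)$ | $(-1,\ (-1)^+,\ 0^+)$ |

In each row $y\le x$. As in Section 6, it follows that
$$\dim\operatorname{Hom}(M_{\mathfrak b}(s_\beta\lambda),M_{\mathfrak b}(\lambda))=2.$$
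This is an instance of the doubling observed in [Se]. Theorem 1.2 shows that no larger multiplicity occurs for this algebra away from the critical level.
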